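\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}

\title{Switching Non-reconstructible Oriented Graphs\\ of Every Order Divisible by Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A card of a digraph is obtained by reversing all edges at one vertex, and the deck is the multiset of the isomorphism types of the cards. Bondy and Mercier asked whether an oriented graph with more than 8 vertices can fail to be determined by its deck. We show that this happens for every order divisible by four, which is every order not excluded by their work. The examples are connected and have maximum degree at most~10. In the other direction, McKay and Schweitzer proved that there are only finitely many examples of maximum degree at most~2. We prove the same for maximum degree at most~3 and for tournaments.
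\end{abstract}

\section{Introduction}

In 1985, Stanley~\cite{Stanley} asked whether a graph can be recovered from the unlabelled graphs that arise by exchanging the edges and non-edges at one vertex at a time. Using Fourier analysis on the cube, he showed that it can whenever the number of vertices is not divisible by four. The remaining case is open; see~\cite{CDS} for a recent account.

Bondy and Mercier~\cite{BM} studied the directed version, in which switching about a vertex reverses the edges at that vertex. They showed that here too the order of a non-reconstructible graph is a multiple of four, and they gave examples on 4 and 8 vertices. They asked whether there are non-reconstructible oriented graphs with more than 8 vertices.

The closest earlier work on this question is that of McKay and Schweitzer~\cite{MS}. They proved that exactly 44 oriented graphs of maximum degree at most~2 are non-reconstructible, none of them with more than 8 vertices. By computer they also ruled out 12-vertex examples among tournaments, oriented graphs of maximum degree at most~3, and orientations of quartic graphs. They did find a 12-vertex pair of digraphs with 2-cycles, but as far as we know no oriented example with more than 8 vertices has been given.

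\paragraph{Our results:}
We answer the question of Bondy and Mercier for every order. A non-reconstructible oriented graph on $n$ vertices exists if and only if $n$ is divisible by four, and it can be chosen connected and of maximum degree at most~10 (Theorem~\ref{thm:main}). The construction is explicit and is verified by hand. It hides one parity bit in a chain of small gadgets, an idea familiar from the work of Cai, F\"urer and Immerman~\cite{CFI} on graph isomorphism.

Thus the finiteness theorem of~\cite{MS} does not extend to all bounded degrees. We show that it does extend to degree~3: every oriented graph of maximum degree at most~3 with at least 520 vertices is reconstructible (Theorem~\ref{thm:cubic}). We also show that every tournament with at least 700 vertices is reconstructible (Theorem~\ref{thm:tournaments}). We do not determine the least maximum degree that admits infinitely many examples; by these results it lies between 4 and~10.

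\paragraph{Structure of the paper:}
After fixing notation (Section~\ref{sec:prelims}), we construct the examples (Section~\ref{sec:examples}). We then bound from below the number of symmetries of a non-reconstructible oriented graph (Section~\ref{sec:symmetries}). This bound is applied to graphs of maximum degree at most~3 (Section~\ref{sec:cubic}) and to tournaments (Section~\ref{sec:tournaments}).

\section{Preliminaries}\label{sec:prelims}

An \emph{oriented graph} is an orientation of a finite simple graph. Degrees, distances, paths and components refer to that undirected graph. Let $G$ be an oriented graph with vertex set $V$. For $W\subseteq V$, the \emph{switching} $G_W$ is obtained by reversing all edges between $W$ and $V\setminus W$. We write $G_v$ for $G_{\{v\}}$ and call it the \emph{card} of $G$ at $v$. The \emph{deck} of $G$ is the multiset of the isomorphism types of its $|V|$ cards. We say that $G$ is \emph{reconstructible} if every oriented graph with the same deck is isomorphic to $G$. Note that an isomorphism $\psi\colon G\to H$ is also an isomorphism $G_v\to H_{\psi(v)}$.

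For $x$ in the cube $\{\pm1\}^V$, let $G_x=G_W$ with $W=\{v\mid x_v=-1\}$. Let $A$ be the matrix with $A_{vw}=1$ and $A_{wv}=-1$ for each edge $v\to w$, and zeros elsewhere. We define $\Gamma(G)$ to be the group of signed permutation matrices $g$ with $gAg^{\mathsf T}=A$. This is a signed form of the group used in~\cite[Section~3]{MS}. It contains $-I$ and $\Aut(G)$, and it acts on the cube. Ignoring signs, it also acts on $V$ by automorphisms of the undirected graph. The signed permutation matrices that map $x$ to $y$ are the matrices $\operatorname{diag}(y)\,\Pi\operatorname{diag}(x)$ with $\Pi$ a permutation matrix. Hence
\begin{equation}\label{eq:orbits}
 G_x\cong G_y \quad\Longleftrightarrow\quad x\text{ and }y\text{ lie in the same orbit of }\Gamma(G).
\end{equation}
Replacing $G$ by a switching conjugates $\Gamma(G)$ by a diagonal matrix.

The \emph{monomials} $x_T=\prod_{v\in T}x_v$, for $T\subseteq V$, form an orthogonal basis of the real functions on the cube. A function is \emph{homogeneous} of degree $d$ if it is a linear combination of monomials with $|T|=d$. Its \emph{support} is the set of points at which it is nonzero.

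\section{Non-reconstructible oriented graphs}\label{sec:examples}

In this section we construct a pair of graphs on $4k+4$ vertices for each $k\ge1$. The vertices are a vertex $z$ together with the \emph{layers}
\[
 L_0=\{u\},\qquad L_i=\{(i,\alpha,\beta)\mid \alpha,\beta\in\Z_2\}\quad(1\le i\le k),\qquad L_{k+1}=\{p,q\}.
\]
The vertex $v=(i,\alpha,\beta)$ has \emph{left bit} $\lambda(v)=\alpha$ and \emph{right bit} $\rho(v)=\beta$. We also set $\rho(u)=\lambda(p)=\lambda(q)=0$. For $1\le i\le k$, we split $L_i$ into the set $E_i$ of the two vertices with $\alpha+\beta=0$ and the set $O_i$ of the two vertices with $\alpha+\beta=1$.

For $c=(c_0,\dots,c_k)\in\Z_2^{k+1}$, the oriented graph $G(c)$ has the following edges.
\begin{itemize}\itemsep=0pt
\item[(a)] For $1\le i\le k$, there is an edge from each vertex of $E_i$ to each vertex of $O_i$.
\item[(b)] For $0\le i\le k$, each $v\in L_i$ is adjacent to each $w\in L_{i+1}$. The edge is $v\to w$ if $\rho(v)+\lambda(w)=c_i$, and $w\to v$ otherwise.
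\item[(c)] There are edges $p\to z$ and $z\to q$.
\end{itemize}
This graph is connected, and its maximum degree is at most $2+4+4=10$. We denote the unit vectors of $\Z_2^{k+1}$ by $e_0,\dots,e_k$.

\begin{lemma}\label{lem:parity}
The graphs $G(c)$ and $G(c')$ are isomorphic if and only if $\sum_i c_i=\sum_i c'_i$ in $\Z_2$. In that case there is an isomorphism that fixes $u,p,q,z$ and preserves all the sets $E_i$ and $O_i$.
\end{lemma}

\begin{proof}
Fix $i$ with $1\le i\le k$. The permutation $(i,\alpha,\beta)\mapsto(i,\alpha+1,\beta+1)$, extended by the identity outside $L_i$, preserves $E_i$ and $O_i$. It is an isomorphism from $G(c)$ to $G(c+e_{i-1}+e_i)$. The vectors $e_{i-1}+e_i$ generate all vectors with sum~0, so this gives the required isomorphisms.

For the converse we recover $\sum_i c_i$ from the unlabelled graph. The vertex $z$ is the only one of degree~2, and $L_i$ is the set of vertices at distance $k+2-i$ from $z$. For $1\le i\le k$, the set $E_i$ consists of the sources of the subgraph induced by $L_i$. Take any path $v_0v_1\cdots v_{k+1}$ with $v_0=u$, with $v_i\in E_i$ for $1\le i\le k$, and with $v_{k+1}\in\{p,q\}$. Modulo~2, the number of its edges that point backwards is
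\[
 \sum_{i=0}^k\bigl(\rho(v_i)+\lambda(v_{i+1})+c_i\bigr)=\sum_{i=0}^k c_i,
\]
because $\rho(v_0)=\lambda(v_{k+1})=0$ and $\lambda(v_i)=\rho(v_i)$ for $1\le i\le k$.
\end{proof}

\begin{lemma}\label{lem:moves}
For every $c$ the following hold.
\begin{enumerate}\itemsep=0pt
\item $G(c)_u=G(c+e_0)$ and $G(c)_z\cong G(c)$.
\item There is an isomorphism $G(c)_{\{p,q\}}\to G(c+e_k)$ that preserves $\{p,q\}$.
\item For $1\le i\le k$, there is an isomorphism $G(c)_{O_i}\to G(c+e_i)$ that maps $O_i$ onto $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in the first part is immediate. The isomorphisms in the first two parts are given by the transposition of $p$ and $q$.

For the third part, let $\varphi(i,\alpha,\beta)=(i,\beta,\alpha+1)$, and let $\varphi$ fix all vertices outside $L_i$. Then $\varphi$ exchanges $E_i$ and $O_i$. In $G(c)_{O_i}$ the edges inside $L_i$ go from $O_i$ to $E_i$, so $\varphi$ maps them correctly.

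Now let $w=(i,\alpha,\beta)$. Its edges to the neighbouring layers have been reversed exactly when $\alpha+\beta=1$. Thus, for $v\in L_{i-1}$ and $v'\in L_{i+1}$, we have in $G(c)_{O_i}$
\begin{align*}
 v\to w&\iff \rho(v)+\alpha+(\alpha+\beta)=c_{i-1}\iff \rho(v)+\lambda(\varphi(w))=c_{i-1},\\
 w\to v'&\iff \beta+\lambda(v')+(\alpha+\beta)=c_i\iff \rho(\varphi(w))+\lambda(v')=c_i+1 .
\end{align*}
The conditions on the right are those of~(b) for $G(c+e_i)$. No other edges are affected.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n$ be a positive integer. A non-reconstructible oriented graph on $n$ vertices exists if and only if $n$ is divisible by~$4$. For every such $n$ there are two non-isomorphic connected oriented graphs on $n$ vertices, of maximum degree at most~$10$, that have the same deck.
\end{theorem}

\begin{proof}
The necessity of $4\mid n$ is due to Bondy and Mercier~\cite{BM}, and it also follows from the proof of Lemma~\ref{lem:function} below. For $n=4$ we use a known pair, the directed 4-cycle and the 4-cycle with two sources and two sinks. Every card of either graph consists of two directed paths of length~2 with the same initial vertex and the same final vertex.

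For $n=4k+4$ with $k\ge1$, let $G=G(0)$ and $H=G(e_0)=G_u$. They are not isomorphic, by Lemma~\ref{lem:parity}. We match up their cards.

Let $1\le i\le k$ and write $O_i=\{v,v'\}$. By Lemmas~\ref{lem:parity} and~\ref{lem:moves}, there is an isomorphism $\psi\colon G_{O_i}\to H$ with $\psi(O_i)=E_i$. Therefore
\[
 G_v=(G_{O_i})_{v'}\cong H_{\psi(v')}\qquad\text{and}\qquad G_{v'}=(G_{O_i})_{v}\cong H_{\psi(v)}.
\]
So the two cards of $G$ at $O_i$ match the two cards of $H$ at $E_i$. With the roles of $G$ and $H$ exchanged, the same argument matches the cards of $H$ at $O_i$ with those of $G$ at $E_i$. Using the second part of Lemma~\ref{lem:moves} instead of the third, it also matches the cards of $G$ at $\{p,q\}$ with those of $H$ at $\{p,q\}$. Finally, $G_u=H\cong H_z$ and $G_z\cong G=H_u$. Every card has been used exactly once.
\end{proof}

Table~\ref{tab:twelve} shows the case $n=12$, which has maximum degree~8.

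\begin{table}[ht]
\centering
\begin{tabular}{l|l@{\qquad\qquad}l|l}
$u$ & $a_{00},a_{01}$ & $b_{01}$ & $a_{01},a_{11}$\\
$a_{00}$ & $a_{01},a_{10},b_{00},b_{01}$ & $b_{10}$ & $a_{00},a_{10},p,q$\\
$a_{01}$ & $b_{10},b_{11}$ & $b_{11}$ & $a_{00},a_{10},b_{01},b_{10}$\\
$a_{10}$ & $u,b_{00},b_{01}$ & $p$ & $b_{01},b_{11},z$\\
$a_{11}$ & $u,a_{01},a_{10},b_{10},b_{11}$ & $q$ & $b_{01},b_{11}$\\
$b_{00}$ & $a_{01},a_{11},b_{01},b_{10},p,q$ & $z$ & $q$
\end{tabular}
\caption{Out-neighbours in $G=G(0)$ for $k=2$, where $a_{\alpha\beta}=(1,\alpha,\beta)$ and $b_{\alpha\beta}=(2,\alpha,\beta)$. The graphs $G$ and $G_u$ have the same deck and are not isomorphic.}\label{tab:twelve}
\end{table}

\section{Symmetries of non-reconstructible graphs}\label{sec:symmetries}

In this section we show that a non-reconstructible oriented graph has a component $D$ for which $\Gamma(D)$ is large. Counting bounds of order about $2^{n/2}$ are known for undirected switching problems; see Krasikov~\cite{Krasikov} and the result of Tan quoted in~\cite[Section~1]{CDS}. They do not suffice here, because automorphism groups in both of our classes can be that large. We therefore prove a bound that improves in the presence of local symmetries.

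The first lemma rests on Stanley's argument~\cite{Stanley}. The counting of small components in its proof is a variant of the subgraph counting in~\cite{ER,BM}.

\begin{lemma}\label{lem:function}
Let $G$ be a non-reconstructible oriented graph on $n$ vertices. Then $4\mid n$, and $G$ has a component $D$ with at least $n/2$ vertices that has the following property. There is a nonzero homogeneous $\Gamma(D)$-invariant function on $\{\pm1\}^{V(D)}$ whose support consists of at most four orbits of $\Gamma(D)$.
\end{lemma}

\begin{proof}
Let $H\not\cong G$ have the same deck as $G$. Since they share a card, $H\cong G_y$ for some $y$. Write $\Gamma=\Gamma(G)$, let $\delta_x$ be the indicator function of the point $x$, and put $F_x=\sum_{g\in\Gamma}\delta_{gx}$. By~\eqref{eq:orbits}, $F_x$ depends only on the isomorphism type of $G_x$. Moreover, with $\mathbf 1$ denoting the all-ones vector, $f=F_{\mathbf 1}-F_y$ is nonzero and $\Gamma$-invariant, and its support consists of two orbits.

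Let $\Lambda$ be the adjacency operator of the cube. It commutes with $\Gamma$, so $\Lambda F_x$ is the sum of $F_{x'}$ over the $n$ neighbours $x'$ of $x$. Hence $\Lambda F_x$ depends only on the deck of $G_x$, and $\Lambda f=0$. Since $\Lambda x_T=(n-2|T|)x_T$, the function $f$ is homogeneous of degree $n/2$. As $-I\in\Gamma$, this degree is even.

Suppose that all components of $G$ have fewer than $n/2$ vertices. For a connected oriented graph $C$, let $h(x)$ be the number of components of $G_x$ isomorphic to $C$. Then $h$ is $\Gamma$-invariant, and it is a sum of functions that each depend on fewer than $n/2$ coordinates. So $0=\langle h,f\rangle=|\Gamma|\,(h(\mathbf 1)-h(y))$. This holds for every $C$, which gives the contradiction $G\cong H$.

Thus there is a component $D$ with at least $n/2$ vertices. Let $R$ be the rest of $G$. At most two components are this large, so the stabilizer $\Gamma(D)\times\Gamma(R)$ of $V(D)$ has index at most~2 in $\Gamma$. The support of $f$ therefore consists of at most four orbits of this subgroup, and it projects onto at most four orbits of $\Gamma(D)$. Write $f=\sum_{T\subseteq V(R)}f_T\,x_T$, where each $f_T$ is a function on $\{\pm1\}^{V(D)}$. Any nonzero $f_T$ is homogeneous and $\Gamma(D)$-invariant, and it vanishes outside that projection.
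\end{proof}

\begin{lemma}\label{lem:count}
Let $B_1,\dots,B_r$ be a partition of a finite set $V$, let $N_i$ be a group of permutations of $B_i$, and let $N=N_1\times\dots\times N_r$. The support of a nonzero homogeneous $N$-invariant function $f$ on $\{\pm1\}^V$ contains at least
\[
 \prod_{i=1}^r\sqrt{\min\{|B_i|+1,\,4\}}
\]
orbits of $N$.
\end{lemma}

\begin{proof}
Let $M$ be the number of orbits in the support. The $N$-invariant functions that vanish outside the support form a space $\mathcal F$ of dimension $M$. This space is closed under multiplication by $N$-invariant functions. We find many independent elements of $\mathcal F$ by comparing leading terms.

Put $b_i=|B_i|$. The \emph{type} of $x_T$ is the vector $(|T\cap B_1|,\dots,|T\cap B_r|)$. Order the types by the sum of their entries, breaking ties lexicographically. The \emph{leading type} of a nonzero function $F$ is the largest type that occurs in it, and its \emph{leading part} $F_0$ is the sum of its terms of that type. If $F$ is $N$-invariant, then so is $F_0$.

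Define a bilinear product by $x_U*x_T=x_{U\cup T}$ if $U\cap T=\emptyset$, and $x_U*x_T=0$ otherwise. Suppose that $F$ has leading type $d$ and that all monomials of $h$ have type $d'$. Since $x_Ux_T=x_{U\triangle T}$, no type larger than $d+d'$ occurs in $hF$, and the part of $hF$ of type $d+d'$ is $h*F_0$.

Let $F\in\mathcal F$ have leading type $d$. There are two ways to change the $i$th entry of the leading type, without changing the other entries and without leaving $\mathcal F$.
\begin{itemize}\itemsep=0pt
\item If $d_i=0$, we can raise it to any $j\le b_i$. Take $h$ to be the sum of all $x_U$ with $U\subseteq B_i$ and $|U|=j$. Clearly $h*F_0\ne0$.
\item For any $d_i$, we can raise it to $b_i$. Choose $x_T$ with coefficient $\kappa\ne0$ in $F_0$, and take $h=\sum_{g\in N_i}x_{g(B_i\setminus T)}$. As $F_0$ is invariant, the coefficient of $x_{T\cup B_i}$ in $h*F_0$ is $|N_i|\,\kappa\neq0$.
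\end{itemize}
Define $a_i(0)=b_i+1$, $a_i(b_i)=1$, and $a_i(j)=2$ for $0<j<b_i$. Now let $d$ be the leading type of $f$. Treating $i=1,\dots,r$ in turn, we obtain $\prod_i a_i(d_i)$ elements of $\mathcal F$ with distinct leading types. They are linearly independent, so $M\ge\prod_i a_i(d_i)$.

The argument is equally valid if ties are broken in the opposite order. The function $x_Vf$ lies in $\mathcal F$. Because $f$ is homogeneous, the leading type of $x_Vf$ in the new order is $(b_1-d_1,\dots,b_r-d_r)$. Hence also $M\ge\prod_i a_i(b_i-d_i)$. The lemma follows on multiplying the two bounds, since $a_i(j)\,a_i(b_i-j)$ is either $b_i+1$ or~4.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $D$ be the component given by Lemma~\ref{lem:function}, or any switching of it. Let $B_1,\dots,B_r$ be a partition of $V(D)$, and let $N_i$ be a subgroup of $\Aut(D)$ that fixes all vertices outside $B_i$. Then
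\[
 4\,|\Gamma(D)|\ \ge\ \prod_{i=1}^r|N_i|\sqrt{\min\{|B_i|+1,\,4\}}.
\]
\end{corollary}

\begin{proof}
Changing the signs of coordinates preserves homogeneity, so the property in Lemma~\ref{lem:function} passes to switchings of $D$. Each orbit of $\Gamma(D)$ splits into at most $|\Gamma(D)|/|N|$ orbits of $N=N_1\times\dots\times N_r$. Now apply Lemma~\ref{lem:count}.
\end{proof}

\section{Graphs of maximum degree at most 3}\label{sec:cubic}

In this section $D$ is a connected oriented graph with $m\ge2$ vertices and maximum degree at most~3. We show that $|\Gamma(D)|$ can come close to $2^{m/2}$ only if, after switching, many transpositions are automorphisms of $D$.

Let $V_0$ consist of the two ends of an edge, and let $V_i$ be the set of vertices at distance $i$ from $V_0$. The \emph{parents} of $v\in V_i$ are its neighbours in $V_{i-1}$, and its \emph{children} are its neighbours in $V_{i+1}$. Every vertex has at most two children. Let $\Gamma_i$ be the subgroup of $\Gamma(D)$ that fixes the basis vectors of all vertices in $V_0\cup\dots\cup V_i$. It is normal in $\Gamma_0$. There are at most $2m$ possible images for the first basis vector of $V_0$, and then at most three for the second, as its sign is determined by the edge. So $|\Gamma(D):\Gamma_0|\le6m$.

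For $i\ge1$, vertices of $V_i$ in the same orbit of $\Gamma_{i-1}$ have the same parents. These orbits therefore have size 1 or~2. We call the orbits of size~2 \emph{pairs}, and we call the vertices that lie in no pair \emph{single}. The group $\Gamma_0$ permutes the pairs.

For each pair $\{w,w'\}$ there is a sign $\varepsilon$ such that $A_{vw}=\varepsilon A_{vw'}$ for all parents $v$. By switching about $w'$ where necessary, we may assume that $\varepsilon=1$ for every pair. Then $\Gamma_{i-1}$ permutes the basis vectors of $V_i$ without changing any signs.

A pair is a \emph{twin pair} if its transposition is an automorphism of $D$. Two distinct pairs in $V_i$ are \emph{linked} if each element of $\Gamma_{i-1}$ swaps both or neither of them. Let $b$ be the number of pairs and $s$ the number of single vertices, so that $m=2b+s$. Let $\tau$ be the number of twin pairs, and let $\ell$ be the number of pairs that are linked to another pair. Each class of mutually linked pairs contributes a factor of at most~2 to $\prod_i|\Gamma_{i-1}:\Gamma_i|$, and so does each unlinked pair. Hence
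\begin{equation}\label{eq:upper}
 |\Gamma(D)|\le 6m\,2^{\,b-\ell/2}=6m\,2^{(m-s-\ell)/2}.
\end{equation}

\begin{lemma}\label{lem:pairs}
With this notation, $m\le10(\tau+\ell+s)$.
\end{lemma}

\begin{proof}
Call a pair \emph{inner} if the children of one of its vertices form a pair, and \emph{outer} otherwise. By symmetry, both vertices of an inner pair have two children that form a pair. In particular, an inner pair has only one parent.

Suppose there are $b'$ inner pairs. Each of their $2b'$ vertices is a parent of a pair, and at most $b'$ of these vertices are parents of inner pairs. So at least $b'$ of them are parents of outer pairs. This gives
\begin{equation}\label{eq:outer}
 b\le\sum_{X\text{ outer}}\bigl(1+\text{number of parents of }X\bigr).
\end{equation}

All children of vertices in outer pairs are single. If an outer pair has children, then at least two edges lead from it to these children, and it has at most two parents. Thus there are at most $3s/2$ such pairs, and each contributes at most~3 to~\eqref{eq:outer}.

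Now let $\{w,w'\}\subseteq V_i$ be a pair without children that is not a twin pair. An element of $\Gamma_{i-1}$ that swaps it shows that $A_{ww'}=A_{w'w}$, so $w$ and $w'$ are not adjacent. Hence $A_{wy}\ne A_{w'y}$ for some third vertex $y$, which must lie in $V_i$. Every element of $\Gamma_{i-1}$ that swaps $w$ and $w'$ therefore moves $y$. So $y$ lies in a pair $\{y,y'\}$, and $A_{w'y'}=A_{wy}\ne A_{w'y}$. This in turn shows that every element of $\Gamma_{i-1}$ that swaps $y$ and $y'$ moves $w'$. The two pairs are thus linked.

It follows that there are at most $\tau+\ell$ pairs without children, and each contributes at most~4 to~\eqref{eq:outer}. Altogether $b\le4(\tau+\ell)+9s/2$, and so $m=2b+s\le8(\tau+\ell)+10s$.
\end{proof}

\begin{theorem}\label{thm:cubic}
Every oriented graph with maximum degree at most~$3$ and at least $520$ vertices is reconstructible.
\end{theorem}

\begin{proof}
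Suppose not, and let $D$ be the component given by Lemma~\ref{lem:function}, switched as above. It has $m\ge260$ vertices. Apply Corollary~\ref{cor:bound} to the partition into the twin pairs, with groups of order~2, and singletons. This gives
\[
 4\,|\Gamma(D)|\ge(2\sqrt3)^{\tau}\,2^{(m-2\tau)/2}\ge2^{(m+\tau)/2}.
\]
With~\eqref{eq:upper} and Lemma~\ref{lem:pairs} we obtain $24m\ge2^{(\tau+\ell+s)/2}\ge2^{m/20}$, which is false for $m\ge260$.
\end{proof}

\section{Tournaments}\label{sec:tournaments}

The automorphism group of a tournament has odd order, since an involution would reverse an edge. We use two results on such groups. By the theorem of Feit and Thompson~\cite{FT}, every group of odd order is solvable. By a theorem of Dixon~\cite{Dixon}, a solvable permutation group of odd order and degree $r\ge1$ has order at most $3^{(r-1)/2}$.

\begin{lemma}\label{lem:primitive}
Let $S$ be a primitive permutation group of odd order and degree $s>1$. Then either $s\in\{3,5,7,11\}$ and $|S|$ divides $s(s-1)/2$, or $s\ge13$ and $\sqrt3\,|S|\le2^{0.48s}$.
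\end{lemma}

\begin{proof}
As $S$ is solvable and primitive, $s=p^a$ for an odd prime $p$, and $|S|=s|J|$ for an irreducible subgroup $J\le\GL_a(p)$ of odd order. If $a=1$, then $|S|$ divides $s(s-1)/2$. This suffices for all primes other than~13, and for $s=13$ oddness gives $|S|\le39$, which also suffices.

For $s=9,25,27,49$, the odd part of $|\GL_a(p)|$ is $3,15,351,63$, respectively. An irreducible group in characteristic~3 has no nontrivial normal 3-subgroup, so $s=9$ does not occur. The cases $s=25$ and $s=49$ are immediate. For $s=27$, a group of order $351=27\cdot13$ has a normal Sylow subgroup, while a subgroup of order 13 in $\GL_3(3)$ has a normalizer of order~78. So $|J|\ne351$. Hence $|J|\le117$ and $\sqrt3\,|S|<5500<2^{0.48\cdot27}$.

In all remaining cases $s\ge81$, and the bound $|S|\le s^{1+a}\le s^{1+\log_3s}$ suffices.
\end{proof}

Let $D$ be a tournament and $P=\Aut(D)$. In each orbit of $P$ of size greater than~1, choose a block of imprimitivity that is minimal subject to having more than one element; it may be the whole orbit. We call these sets and their images under $P$ the \emph{blocks}. Together with the fixed points of $P$, they partition the vertex set. The stabilizer of a block $B$ induces a primitive group $P^B$ on $B$. We call $B$ \emph{large} if $|B|\ge13$. Otherwise $|B|\in\{3,5,7,11\}$, and we call $B$ \emph{small}.

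Let $K$ be the normal subgroup of $P$ that fixes every block setwise and every large block pointwise. The group $K^B$ induced by $K$ on a small block $B$ is normal in $P^B$, so it is trivial or transitive. In the second case we call $B$ \emph{active}; then $K^B$ is primitive, as its degree is prime.

Two active blocks are \emph{equivalent} if the actions of $K$ on them have the same kernel. Equivalent blocks have isomorphic groups $K^B$. They also have the same size, because $|B|$ is the largest prime factor of $|K^B|$. An active block is \emph{lone} if it is equivalent to no other block.

\begin{lemma}\label{lem:lone}
If $B$ is a lone block, then $K^B$, extended by the identity outside $B$, is a subgroup of $\Aut(D)$.
\end{lemma}

\begin{proof}
It suffices to show that there is no vertex $w\notin B$ with $a\to w\to a'$ for some $a,a'\in B$. Suppose there is one. Its stabilizer in $K$ is intransitive on $B$. So $K$ does not fix $w$, and $w$ lies in an active block $B'\ne B$. The kernel of $K$ on $B'$ is normal in $K$ and intransitive on $B$, so it acts trivially on $B$.

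Choose $g\in K$ with $g(a')=a$. Then $g(w)\to a\to w$, with $g(w),w\in B'$. The same argument now shows that the kernel of $K$ on $B$ acts trivially on $B'$. Thus $B$ and $B'$ are equivalent, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tournaments}
Every tournament with at least $700$ vertices is reconstructible.
\end{theorem}

\begin{proof}
Let $G$ be a non-reconstructible tournament on $n$ vertices, and let $D$ be a switching of $G$ that has a source $v$. This is a standard normalization; see~\cite{BC} for switching classes of tournaments. An element of $\Gamma(D)$ that fixes the basis vector of $v$ changes no signs, so it belongs to $P=\Aut(D)$. Hence $|\Gamma(D)|\le2n|P|$.

The group $P$ permutes the equivalence classes of active blocks. Consider its action on the set that consists of the classes with exactly two blocks and of all blocks not in such a class. Let $r$ be the size of this set. Since $|P|$ is odd, the kernel of this action fixes every block setwise. Dixon's theorem therefore gives
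\[
 |P|\le3^{r/2}\,|K|\prod_{B\text{ large}}|P^B|
 \ \le\ 3^{r/2}\prod_{\text{classes}}|K^B|\prod_{B\text{ large}}|P^B|,
\]
where one block $B$ is taken from each class.

On the other hand, by Lemma~\ref{lem:lone} we can apply Corollary~\ref{cor:bound} to the partition into lone blocks and singletons. If $n_0$ vertices lie outside the lone blocks, then
\[
 8n\,|P|\ \ge\ 2^{n_0/2}\prod_{B\text{ lone}}2\,|K^B|.
\]
Combining the two inequalities and using Lemma~\ref{lem:primitive}, we find that $8n$ is at least the product of the following factors. Here $s$ denotes the size of the blocks concerned.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
part of $D$ & vertices & factor\\\hline
a fixed point of $P$ & $1$ & $\sqrt2$\\
a large block & $s$ & $2^{0.02s}$\\
a small block that is not active & $s$ & $2^{s/2}/\sqrt3$\\
a lone block & $s$ & $2/\sqrt3$\\
a class of two blocks & $2s$ & $2^s\big/\bigl(\sqrt3\binom s2\bigr)$\\
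a class of $j\ge3$ blocks & $js$ & $\bigl(2^{s/2}/\sqrt3\bigr)^j\big/\binom s2$
\end{tabular}
\end{center}
In each row the factor is at least $2^{t/55}$, where $t$ is the number of vertices. This is clear in the first three rows. In the last three rows $s\in\{3,5,7,11\}$. For the fourth row we use $2/\sqrt3>2^{1/5}$. In the fifth row the factor exceeds $3/2>2^{2/5}$. In the last row it suffices, by the third row, to check $j=3$. There the factors exceed $1.4$, $3$, $13$ and $300$ for the four values of $s$, respectively, which is enough.

These parts partition the vertex set, so $8n\ge2^{n/55}$. This is false for $n\ge700$.
\end{proof}

\section{Concluding remarks}

If 2-cycles are allowed, the construction of Section~\ref{sec:examples} gives many more examples. Choose any set of pairs $\{L_i,L_j\}$ with $1\le i$ and $i+2\le j\le k$. In both $G$ and $H$, add all 2-cycles between the two layers of each chosen pair. Switching does not affect 2-cycles, and the isomorphisms in the proof of Theorem~\ref{thm:main} preserve every layer, so the decks remain equal. Deleting the 2-cycles recovers $G$ or $H$, and with it the layers. We thus obtain $2^{\binom{k-1}{2}}$ different pairs of non-isomorphic digraphs on $4k+4$ vertices with the same deck.

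Two questions on oriented graphs remain. The first is to find the least $\Delta$ for which infinitely many oriented graphs of maximum degree at most $\Delta$ are non-reconstructible. We have only shown that $4\le\Delta\le10$. The second is whether the theorems of Sections~\ref{sec:cubic} and~\ref{sec:tournaments} hold for all orders greater than~8. Order 12 was settled in~\cite{MS}, but our arguments leave open the multiples of four from 16 up to the stated bounds, which we have not tried to optimize.

Finally, the map $\varphi$ in Lemma~\ref{lem:moves} works because exchanging the two sides of a layer reverses the edges between them. This has no direct analogue for undirected edges, and our examples do not settle Stanley's problem or its version for signed graphs~\cite{BM,CDS}.

\end{document}
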